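\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\bg}{\bar g}
\newcommand{\bQ}{\bar Q}
\newcommand{\bw}{\bar w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
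\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\vth}{\vartheta}

\title[Hemisphere rigidity for $Q_{2N}$-curvature]{Local rigidity of the hemisphere\\ for $Q$-curvatures of every higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the local form of Min-Oo's problem for the $Q$-curvature of order $2N$ in dimension $n$, for all $2\le N\le n/2$.
Suppose that a metric on the hemisphere is close to the round metric, agrees with it to order $2N-1$ along the equator, and has $Q$-curvature at least that of the sphere.
We prove that the metric is round.
No conformal assumption is made.

The same statement holds on geodesic balls slightly larger than the hemisphere, where it is false for scalar curvature.
We also find the limit of the critical radius as $n\to\infty$.
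It is $\pi/2$ when $N$ is odd and $\pi$ when $N$ is even.

The proofs rest on a second-order expansion of $Q_{2N}$ in the Ricci tensor, obtained from the ambient metric, and on the positivity of its weighted integrals on transverse-traceless tensors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We ask whether a lower bound for a higher-order $Q$-curvature determines a geodesic ball of the round sphere from its boundary data.

Let $P_{2N,g}$ be the GJMS operator \cite{GJMS} of a metric $g$ in dimension $n\ge 2N$.
For $n>2N$, the curvature $Q_g=Q_{2N,g}$ is defined by $P_{2N,g}1=(\frac n2-N)Q_g$.
For $n=2N$ it is Branson's critical $Q$-curvature \cite{Branson}.
Thus $Q_{2,g}=\Scal_g/(2(n-1))$.
Let $\bg$ be the metric of the unit sphere $\Ss^n$, put $\bQ:=Q_{\bg}$, and let $D_r$ be the closed ball of radius $r<\pi$ about the north pole.

Min-Oo \cite{MinOo} conjectured that a metric on the hemisphere with $Q_{2,g}\ge Q_{2,\bg}$ is round if its boundary is round and totally geodesic.
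Brendle--Marques--Neves \cite{BMN} disproved this for $n\ge3$, while Brendle--Marques \cite{BM} proved rigidity near $\bg$ on smaller balls.
For a curvature of order $2N$, the corresponding boundary condition is that $g$ agree with $\bg$ to order $2N-1$.
Extending $g$ by $\bg$ then gives a $C^{2N-1,1}$ metric on the sphere, which leads to the following definition.

\begin{definition}\label{def:rigid}
The ball $D_r$ is \emph{locally $Q_{2N}$-rigid} if there is $\vep>0$ such that every metric $g$ on $\Ss^n$ satisfying
\[
\|g-\bg\|_{C^{2N-1,1}}<\vep,\qquad g=\bg\ \text{ outside }D_r,\qquad Q_{2N,g}\ge\bQ\ \text{ a.e.}
\]
is isometric to $\bg$.
The \emph{critical radius} $r_{n,N}$ is the supremum of the radii of such balls.
\end{definition}

The isometry can be taken to be the identity outside $D_r$, since its restriction there is an orthogonal map.
Local rigidity passes to smaller balls.

\medskip
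\noindent\textbf{Main results.}
Our first theorem settles the local problem on the hemisphere at every order above two.

\begin{theorem}\label{thm:hemisphere}
Let $2\le N\le n/2$.
Then the closed hemisphere is locally $Q_{2N}$-rigid.
Moreover $r_{n,N}>\pi/2$.
\end{theorem}

The last assertion has no analogue for scalar curvature, for which no ball larger than the hemisphere is rigid \cite{HW}.
Our second theorem shows that the extent of the gain depends on the parity of $N$.

\begin{theorem}\label{thm:parity}
Fix $N\ge2$.
\begin{enumerate}
\item[(a)] If $N$ is odd, there is $C_N$ such that $r_{n,N}\le \pi/2+C_N/n$ for all large $n$.
\item[(b)] If $N$ is even, then $r_{n,N}\to\pi$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

At order four, the maximum principle gives a statement that needs no smallness.
It implies $r_{n,2}=\pi$ for every $n\ge4$.

\begin{proposition}\label{prop:four}
Let $(M^n,g)$, $n\ge4$, be closed and connected, with $g\in C^{3,1}$, $Q_{4,g}\ge Q_{4,\bg}$ and $\Scal_g\ge-n(n-1)$.
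If $g$ has constant curvature one on a nonempty open set, then it has constant curvature one everywhere.
\end{proposition}

For $N\ge3$ our results are local.
We do not treat metrics far from $\bg$, and we do not find the exact value of $r_{n,N}$ in a fixed dimension.

\medskip
\noindent\textbf{Geometric method.}
Let $E$ be the trace-free Ricci tensor of $g$, and let $\sigma:=Q_{2,g}-n/2$.
The ambient metric equations give
\[
Q_g-\bQ=\cP(-\Delta_g)\sigma-\cS_g(E)+\text{remainder},
\]
where $\cP$ is a polynomial of degree $N-1$ and $\cS_g$ is quadratic.
We integrate this identity against weights $u$ for which $\cP(-\Delta_{\bg})u$ is a multiple of the height function $z$.
The linear term then becomes quadratic by the Kazdan--Warner identity.

The main step is to determine the sign of the resulting quadratic form.
For $u=z$, the term $\cS$ contributes a nonnegative combination of pairings
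$\int z\langle\cA^\alpha E,\cA^\beta E\rangle$, where $\cA=\nabla^*\nabla+2$.
Using Cartesian components and rotation fields, we write each pairing as an integral of $z$ times a sum of squares.
The remaining term is nonlocal in $E$ and is treated by separation of variables.

Since $\cP$ is nonconstant for $N\ge2$, there are further weights, which do not vanish on the equator.
They give uniform coercivity up to and slightly beyond the equator.
For even $N$, the polynomial $\cP$ has a real root, and the corresponding weight is positive on every ball.
For odd $N$ and large $n$, it has no real root, and the additional weights oscillate.
This explains Theorem \ref{thm:parity}.

\medskip
\noindent\textbf{Related results.}
For scalar curvature, the range $\cos r\ge2/\sqrt{n+3}$ of \cite{BM} was enlarged by Cox--Miao--Tam \cite{CMT}.
The use of a second-order obstruction against the kernel of the adjoint linearization goes back to Fischer--Marsden \cite{FM}.
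Hemisphere rigidity within the round conformal class is due to Hang--Wang \cite{HW} for scalar curvature, to Barbosa--Cavalcante--Espinar \cite{BCE} for fully nonlinear second-order curvatures, and to Lai--Wei \cite{LW} for $Q_4$.
Lin--Yuan \cite{LY1,LY2} and Case--Lin--Yuan \cite{CLY} proved local rigidity and comparison theorems for higher-order curvatures on closed manifolds.
We know of no earlier rigidity theorem for balls in the sphere that allows nonconformal metrics with $N\ge2$.
Proposition \ref{prop:four} adapts the maximum principle argument of Gursky--Malchiodi \cite{GM}.

The unweighted second variation of total $Q_{2N}$-curvature was computed by Matsumoto \cite{Matsumoto} for $n=2N$.
For $n>2N$, Gong--Kim--Wei \cite{GKW} use a formula from their companion paper, derived from the ambient equations, and obtain its sign from recurrences with nonnegative coefficients.
Section \ref{sec:expansion} carries out a pointwise version of that argument.
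We also use their formulas for the height-weighted pairing of transverse-traceless tensors, quoted as Lemma \ref{lem:GKW}.
The separation into tensor, vector and scalar modes in Proposition \ref{prop:energy} is the one used for stability of static spacetimes by Ishibashi--Kodama \cite{IK}.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} fixes notation and recalls the ambient equations.
Section \ref{sec:expansion} expands $Q_g$ to second order.
Section \ref{sec:positivity} proves positivity of the weighted quadratic forms.
Section \ref{sec:criterion} converts positivity into local rigidity.
Section \ref{sec:proofs} proves the results stated above.

\section{Preliminaries}\label{sec:prelim}

Throughout, $2\le N\le n/2$, and we put
\[
\nu:=\frac n2-N,\qquad m:=N-2,\qquad c_N:=2^{N-1}((N-1)!)^2 .
\]
On $\Ss^n$, we write $\vth$ for the distance from the north pole, $z:=\cos\vth$, and $A:=-\Delta_{\bg}$ on functions.
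Then $\nabla^2z=-z\bg$ and $Az=nz$.

\subsection{Transverse-traceless tensors}
For any metric $g$, let $\cA_g:=\nabla^*\nabla+2$ on symmetric two-tensors, and put $\cA:=\cA_{\bg}$.
A symmetric tensor on $\Ss^n$ is \emph{TT} if its $\bg$-trace and $\bg$-divergence vanish.

Regard a TT tensor $T$ as a tangential tensor in $\R^{n+1}$, with Cartesian components $T^{ij}$.
Its Euclidean derivative at $x$ in a tangent direction $Y$ is
$\nabla_YT-x\otimes T(Y)-T(Y)\otimes x$.
Differentiating again and using the TT conditions gives
\begin{equation}\label{eq:cartesian}
A(T^{ij})=(\cA T)^{ij},\qquad
\sum_{i,j}|dT^{ij}|^2=|\nabla T|^2+2|T|^2 .
\end{equation}

Let $\Dev(g)$ be the Riemann tensor of $g$ minus the tensor of constant curvature one built from $g$.
Let $\Dev'$ be its linearization at $\bg$.
For divergence-free $h$, the linearization of $\Ric_g-(n-1)g$ at $\bg$ is
\begin{equation}\label{eq:linricci}
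B(h)=\tfrac12\bigl(\cA h-2(\tr h)\bg-\nabla^2\tr h\bigr),
\qquad \tr B(h)=(A-n+1)\tr h .
\end{equation}
The operators $A-n+1$ and $\cA$ are invertible.
Hence
\begin{equation}\label{eq:ellipticB}
\|h\|_{H^2}\le C\|B(h)\|_{L^2}\qquad\text{if }\divg_{\bg}h=0 .
\end{equation}

\subsection{The ambient equations}
Let $2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$ be the ambient metric of $g=g_0$.
Primes denote derivatives in $\rho$, and $[\rho^j]$ extracts a Taylor coefficient.
Put $S:=\frac12g_\rho^{-1}g_\rho'$ and $H:=\tr S$.
The equations \cite[(3.17)]{FG} state that
\begin{gather}
2\rho S'+2\rho HS-(n-2)S-HI+\Ric(g_\rho)=O(\rho^{N-1}),\label{eq:amb1}\\
H'+\tr S^2=O(\rho^{N-1}),\label{eq:amb2}
\end{gather}
where $\Ric$ is viewed as an endomorphism.
At $\rho=0$, $S$ is the Schouten tensor and $H=Q_{2,g}$.

The GJMS operator is the obstruction to extending a density of weight $-\nu$ as an ambient harmonic function \cite{GJMS}.
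Writing the extension of $1$ as $t^{-\nu}e^{\nu w}$ gives the following description of $Q_g$.
There is a unique polynomial $w$ in $\rho$, of degree at most $N-1$ and with $w|_{\rho=0}=0$, such that
\begin{equation}\label{eq:Qdef}
\begin{aligned}
-2\rho\bigl(w''+\nu (w')^2\bigr)+(2N-2-2\rho H)w'+\Delta_{g_\rho}w+\nu|dw|_{g_\rho}^2-H\qquad&\\
=-c_N^{-1}Q_g\,\rho^{N-1}+O(\rho^N).&
\end{aligned}
\end{equation}
For $\nu=0$, this is the ambient construction of the critical curvature in \cite{FH}.

For the round metric, $g_\rho=a^2\bg$ with $a:=1+\rho/2$.
The solution of \eqref{eq:Qdef} then depends only on $\rho$, and we denote it by $\bw$.

\section{Second-order expansion of the $Q$-curvature}\label{sec:expansion}

\subsection{Recurrences with nonnegative coefficients}
Put $\phi:=e^{\nu\bw}$ and $\chi:=\phi\bw'$.
For a parameter $\lambda$, define
\[
\cL_\lambda y:=-2\rho y''+\Bigl(2N-2-\frac{n\rho}{a}-4\nu\rho\bw'\Bigr)y'-\frac{\lambda}{a^2}y .
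\]
Let $\zeta_\lambda$ be the polynomial of degree at most $N-1$ in $\rho$ with $\zeta_\lambda(0)=1$ and $\cL_\lambda\zeta_\lambda=O(\rho^{N-1})$.
We set $F:=\phi\zeta_\lambda$ and
\begin{equation}\label{eq:theta}
\theta_j(\lambda):=[\rho^j]\,a^{n-2}(\phi+2\rho\chi)F\quad(0\le j\le N-1),
\qquad \cP:=c_N\theta_{N-1}.
\end{equation}

We also define polynomials $\kappa_j(x)$ by $\kappa_{-1}=0$, $\kappa_0=1/(n-2)$, and
\begin{equation}\label{eq:kappa}
(n-2-2j)\kappa_j=\Bigl(\frac xj+2j\Bigr)\kappa_{j-1}+\frac{n-2+2j}{4}\,\kappa_{j-2}\qquad(1\le j\le m).
\end{equation}
With $\kappa(x):=\sum_{j=0}^m\kappa_j(x)\rho^j$, write
\begin{equation}\label{eq:q}
q_j(x,y):=[\rho^j]\,a^2\kappa(x)\kappa(y)=\sum_{\alpha+\beta\le j}q_{j\alpha\beta}\,x^\alpha y^\beta
\qquad(0\le j\le m).
\end{equation}

\begin{lemma}\label{lem:signs}
The polynomial $\theta_j$ has degree $j$, nonnegative coefficients, and a positive constant term.
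All $q_{j\alpha\beta}$ are nonnegative, and $q_{j\alpha\beta}>0$ when $\alpha+\beta=j$.
\end{lemma}

\begin{proof}
We use subscripts for Taylor coefficients in $\rho$, with $\chi_{-1}=F_{-1}=0$.
Multiplying \eqref{eq:Qdef} for $\bg$ by $a\phi$ gives
\[
a\bigl((2N-2)\chi-2\rho\chi'\bigr)-n\rho\chi=\tfrac n2\phi+O(\rho^{N-1}).
\]
Also $\phi'=\nu\chi$.
Therefore, for $0\le j\le N-2$,
\[
2(N-1-j)\chi_j=(n-N+j)\chi_{j-1}+\tfrac n2\phi_j,\qquad (j+1)\phi_{j+1}=\nu\chi_j .
\]
Next, the equations for $\bw$ and $\zeta_\lambda$ give
\[
a^2\bigl((2N-2)F'-2\rho F''\bigr)-n\rho aF'-\tfrac{\nu n}{2}aF=\lambda F+O(\rho^{N-1}).
\]
For $0\le j\le N-2$, this reads
\begin{equation}\label{eq:Frec}
\begin{aligned}
2(N-1-j)(j+1)F_{j+1}={}&\Bigl(\lambda+2j(j+\nu)+\frac{\nu n}{2}\Bigr)F_j\\
&+\Bigl(\frac{(j-1)(n-N+j-1)}{2}+\frac{\nu n}{4}\Bigr)F_{j-1}.
\end{aligned}
\end{equation}
Thus the coefficients of $\phi+2\rho\chi$ through order $N-1$ are nonnegative.
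Each $F_j$ is a polynomial of degree $j$ in $\lambda$ with nonnegative coefficients.
Since $[\rho^j]a^{n-2}>0$ for $j\le N-1$, the first assertion follows.
The second follows from \eqref{eq:kappa}, because $n-2-2j\ge2$ for $j\le m$.
\end{proof}

\subsection{The expansion}
Let $W$ and $E$ be the Weyl and trace-free Ricci tensors of $g$, and let $\sigma:=Q_{2,g}-n/2$.
The tensor $\Dev(g)$ is linear in $W,E,\sigma$, and
\begin{equation}\label{eq:bianchi}
\Ric_g-(n-1)g=E+\frac{2(n-1)}{n}\sigma g,\qquad
\divg E=\frac{(n-1)(n-2)}{n}\,d\sigma .
\end{equation}
A \emph{monomial} is a contraction of a product of $g$ and factors $\nabla^iW$, $\nabla^iE$, $\nabla^i\sigma$.
Each such factor has weight $i+2$, and the weight of the monomial is the sum.
We single out two types:
\begin{enumerate}
\item[(I)] monomials with a $\sigma$-factor and at least one more factor;
\item[(II)] monomials with two $E$-factors and at least one more factor.
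\end{enumerate}

For a symmetric two-tensor $T$, define
\begin{equation}\label{eq:S}
\cS_g(T):=c_N\sum_{j=0}^m\frac{1}{j+1}\,\theta_{m-j}(-\Delta_g)
\sum_{\alpha,\beta}q_{j\alpha\beta}\langle\cA_g^\alpha T,\cA_g^\beta T\rangle .
\end{equation}

\begin{proposition}\label{prop:expansion}
For every metric $g$,
\begin{equation}\label{eq:expansion}
Q_g-\bQ=\cP(-\Delta_g)\sigma-\cS_g(E)+\cZ,
\end{equation}
where $\cZ$ is a universal linear combination of monomials of types \textup{(I)} and \textup{(II)} and weight at most $2N$.
\end{proposition}

\begin{proof}
Let $\mathscr K$ be the span of the monomials of types (I) and (II).
Let $\mathscr I$ be the span of the monomials that have a $\sigma$-factor, or an $E$-factor and at least one more factor.
Both spaces are closed under covariant differentiation, contraction, and multiplication by monomials.
In the recursions below, the coefficients of $\rho^j$ in $k$, $\eta$ and the displayed equations have weight at most $2j+2$, and that in $v$ has weight at most $2j$.
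This gives the weight bound.

\emph{Step 1: the ambient metric.}
Write $g_\rho=a^2\gamma_\rho$, $k:=\frac12\gamma_\rho^{-1}\gamma_\rho'$ and $\eta:=\tr k$.
Then $S=\frac1{2a}I+k$ and $\eta|_{\rho=0}=\sigma$.
Equation \eqref{eq:amb2} becomes
\begin{equation}\label{eq:eta}
a^2\eta=\sigma-\int_0^\rho a^2\tr k^2\,d\rho+O(\rho^N).
\end{equation}
Modulo $O(\rho^{N-1})$, equation \eqref{eq:amb1} becomes
\begin{equation}\label{eq:k}
a^2\bigl((n-2)k-2\rho k'\bigr)-n\rho ak
=\Ric(\gamma_\rho)-(n-1)I+\eta\,(2\rho a^2k+\rho aI-a^2I).
\end{equation}
We claim that
\begin{equation}\label{eq:kj}
k_j\equiv\kappa_j(\cA_g)E\pmod{\mathscr I}\qquad(0\le j\le m).
\end{equation}
For $j=0$, this holds because $k_0=E/(n-2)+\sigma I/n$.

Assume \eqref{eq:kj} for the indices below $j$.
By \eqref{eq:eta}, the coefficients of $\eta$ through order $j$ lie in $\mathscr I$.
Each tensor $\cA_g^\alpha E$ is trace-free.
Its divergence lies in $\mathscr I$, by \eqref{eq:bianchi} and commutation of derivatives.
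Thus the linearized Ricci formula gives, through order $j$,
\[
\Ric(\gamma_\rho)-(n-1)I\equiv E+\tfrac12\cA_g(\gamma_\rho-g)\equiv E+\cA_g\int_0^\rho k\,d\rho\pmod{\mathscr I}.
\]
Here the terms nonlinear in $\gamma_\rho-g$, and the products of $\gamma_\rho-g$ with $\Dev(g)$, lie in $\mathscr I$.
The coefficient of $\rho^j$ in \eqref{eq:k} is now the recurrence \eqref{eq:kappa}.
This proves \eqref{eq:kj}.

The product of an element of $\mathscr I$ with a monomial containing $E$ or $\sigma$ lies in $\mathscr K$.
Hence \eqref{eq:eta} gives
\begin{equation}\label{eq:eta2}
a^2\eta\equiv\sigma-\int_0^\rho a^2\,|\kappa(\cA_g)E|^2\,d\rho+O(\rho^N)\pmod{\mathscr K}.
\end{equation}

\emph{Step 2: the scalar equation.}
Write $w=\bw+v$, and subtract from \eqref{eq:Qdef} the same equation for $\bg$.
Every term in the difference on the left contains $v$ or $\eta$.
By induction, each coefficient of $v$ is a sum of monomials with a $\sigma$-factor or two $E$-factors.
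Therefore the terms quadratic in $(v,\eta)$ and the term $(\Delta_{g_\rho}-a^{-2}\Delta_g)v$ lie in $\mathscr K$.
With $\lambda=-\Delta_g$, we obtain
\begin{equation}\label{eq:v}
\cL_\lambda v-(1+2\rho\bw')\eta\equiv-c_N^{-1}(Q_g-\bQ)\rho^{N-1}+O(\rho^N)\pmod{\mathscr K}.
\end{equation}

Let $\omega:=\rho^{-N}a^n\phi^2$.
Then $\omega\cL_\lambda y=-2(\rho\omega y')'-\lambda a^{-2}\omega y$, so that
\[
\omega\bigl(\zeta_\lambda\cL_\lambda v-(\cL_\lambda\zeta_\lambda)v\bigr)
=-2\bigl(\rho\omega(\zeta_\lambda v'-\zeta_\lambda'v)\bigr)'.
\]
The right side has no residue at $\rho=0$.
Neither has $\omega(\cL_\lambda\zeta_\lambda)v$, because $v=O(\rho)$.
Applying $\omega\zeta_\lambda$ to \eqref{eq:v} and taking residues therefore gives
\[
Q_g-\bQ\equiv c_N[\rho^{N-1}]\,a^{n-2}(\phi+2\rho\chi)F\,(a^2\eta)\pmod{\mathscr K}.
\]
Substitution of \eqref{eq:eta2} proves \eqref{eq:expansion}.
\end{proof}

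For example, $N=2$ gives $\cP(\lambda)=\lambda+(n^2-4)/2$ and $\cS_g(E)=2|E|^2/(n-2)^2$, in agreement with \eqref{eq:Q4}.

In general, $P_{2N,\bg}=P(A)$ with $P(\lambda)=\prod_{j=1}^N\bigl(\lambda+(\frac n2+j-1)(\frac n2-j)\bigr)$; see \cite{Branson}.
Along $e^{2t\varphi}\bg$, the derivatives of $Q_g$ and $\sigma$ at $t=0$ are $(P(A)-P(n))\varphi$ and $(A-n)\varphi$.
Thus \eqref{eq:expansion} implies $(\lambda-n)\cP(\lambda)=P(\lambda)-P(n)$.
In particular, for fixed $N$,
\begin{equation}\label{eq:Plimit}
\Bigl(\frac4{n^2}\Bigr)^{N-1}\cP\Bigl(\frac{n^2\mu}{4}\Bigr)\longrightarrow\frac{(\mu+1)^N-1}{\mu}
\qquad(n\to\infty),
\end{equation}
coefficient by coefficient.

\subsection{Integral estimates}
Fix $p>n$.
Let $g\in W^{2N,p}$ be a metric on $\Ss^n$ for which $\vep:=\|g-\bg\|_{C^{2N-1}}$ is small.
By approximation, \eqref{eq:expansion} holds almost everywhere and the integrations by parts below are valid.

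\begin{lemma}\label{lem:errors}
For $u\in C^{2m}(\Ss^n)$,
\begin{align}
\Bigl|\int u\,\cZ\,dv_g\Bigr|&\le C\vep\|u\|_{C^{2m}}\bigl(\|\sigma\|_{L^1}+\|E\|_{H^m}^2\bigr),\label{eq:Zest}\\
\int u\,\cS_g(T)\,dv_g&=s_*\int u\,|\nabla^mT|^2\,dv_g+\mathcal B_{u,g}(T).\label{eq:garding}
\end{align}
Here $s_*>0$ depends only on $n$ and $N$.
The term $\mathcal B_{u,g}(T)$ is a sum of integrals bilinear in $\nabla^iT$ and $\nabla^jT$, with $i\le m$ and $j\le m-1$.
Its coefficients are bounded by $C\|u\|_{C^{2m}}$ and converge uniformly as $\vep\to0$.
It vanishes if $m=0$.
\end{lemma}

\begin{proof}
Every factor of weight at most $2N-2$ is $O(\vep)$.
In a monomial of type (I), move all derivatives off one $\sigma$-factor.
There are at most $2m$ of them, and the remaining factors keep total weight at most $2N-2$.
In a monomial of type (II), the two $E$-factors carry fewer than $2m$ derivatives together.
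Integrate by parts until each carries at most $m$.
This proves \eqref{eq:Zest}.

For \eqref{eq:garding}, move the operators $\theta_{m-j}(-\Delta_g)$ onto $u$ and balance the derivatives of $T$.
Only the terms with $j=m=\alpha+\beta$ have order $2m$.
They give $s_*=\frac{c_N}{N-1}\sum_{\alpha+\beta=m}q_{m\alpha\beta}$, which is positive by Lemma \ref{lem:signs}.
\end{proof}

We write $\cS_u(T)$ for the right side of \eqref{eq:garding} at $g=\bg$.
It is a continuous quadratic form on $H^m$.
If $T$ is TT, then \eqref{eq:cartesian} shows that $\cS_u(T)$ is the sum over the Cartesian components $f=T^{ij}$ of
\begin{equation}\label{eq:scalarform}
\mathsf S_u(f):=c_N\sum_{j=0}^m\sum_{\alpha,\beta}\frac{q_{j\alpha\beta}}{j+1}
\int\bigl(\theta_{m-j}(A)u\bigr)\,A^\alpha f\,A^\beta f .
\end{equation}
This form is also extended to $H^m$ by continuity.

\section{Positivity of the weighted quadratic forms}\label{sec:positivity}

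All integrals in this section use $\bg$.
Let $K_\mu$ run through the rotation fields $x_i\partial_j-x_j\partial_i$, $i<j$.
They commute with $A$, and
\[
K_\mu^*=-K_\mu,\qquad A=\sum_\mu K_\mu^*K_\mu,\qquad \sum_\mu|K_\mu f|^2=|\nabla f|^2 .
\]
For a word $I=(\mu_1,\dots,\mu_j)$, put $K_I:=K_{\mu_1}\cdots K_{\mu_j}$.

\subsection{The height function as a weight}
For an operator $L$ on functions, define $\cJ(L):=AL+LA-nL$.
We apply polynomials in $\cJ$ to the operator of multiplication by $z$.

\begin{lemma}\label{lem:squares}
For integers $\alpha,\beta\ge0$, there are constants $b_j\ge0$ such that
\[
\int z\,A^\alpha f\,A^\beta f=\sum_{j=0}^{\alpha+\beta}b_j\sum_{|I|=j}\int z\,|K_If|^2
\qquad\text{for all }f\in C^\infty(\Ss^n).
\]
\end{lemma}

\begin{proof}
Multiplication by $z$ connects only spherical harmonics of adjacent degrees $k$ and $k+1$.
Their eigenvalues are $x=k(k+n-1)$ and $y=(k+1)(k+n)$.
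On the corresponding matrix entries, $\cJ$ acts as multiplication by $t:=x+y-n=2k(k+n)$, and
\begin{equation}\label{eq:xy}
x+y=t+n,\qquad (x-y)^2=2t+n^2,\qquad 4xy=t(t+2n-2).
\end{equation}
Since
\[
x^d+y^d=2^{1-d}\sum_i\binom d{2i}(x+y)^{d-2i}(x-y)^{2i},
\]
the expression $x^\alpha y^\beta+x^\beta y^\alpha$ is a polynomial in $t$ of degree at most $\alpha+\beta$ with nonnegative coefficients.
Hence $A^\alpha zA^\beta+A^\beta zA^\alpha$ is a nonnegative combination of the operators $\cJ^j(z)$.

The identity $\sum_\mu[K_\mu,[K_\mu,z]]=-nz$ says that $\cJ(z)=2\sum_\mu K_\mu^*zK_\mu$.
The map $L\mapsto\sum_\mu K_\mu^*LK_\mu$ commutes with $\cJ$.
Therefore
\begin{equation}\label{eq:Jpower}
\cJ^j(z)=2^j\sum_{|I|=j}K_I^*\,z\,K_I ,
\end{equation}
and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:local}
If $T\in H^m$ is TT and supported in $\{z\ge0\}$, then
\[
\cS_z(T)\ge\frac{c_N\theta_m(n)}{(n-2)^2}\int z\,|T|^2 .
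\]
\end{proposition}

\begin{proof}
In \eqref{eq:scalarform} we have $\theta_{m-j}(A)z=\theta_{m-j}(n)z$.
Lemmas \ref{lem:signs} and \ref{lem:squares} express $\mathsf S_z(f)$ as a nonnegative combination of the integrals $\int z|K_If|^2$ with $|I|\le m$.
This expression extends to $f\in H^m$.
Each integral is nonnegative when $f$ is supported in $\{z\ge0\}$.
We keep only the term $j=0$ of \eqref{eq:scalarform}.
\end{proof}

\subsection{The scalar curvature term}
For a TT tensor $h$, put
\begin{equation}\label{eq:energy}
\cE(h):=\int z\bigl(|\nabla h|^2+2|h|^2\bigr)=\tfrac12\bigl\langle h,(\cA z+z\cA-nz)h\bigr\rangle_{L^2}.
\end{equation}
The second equality follows from \eqref{eq:cartesian} and \eqref{eq:Jpower}.

Write $\bg=d\vth^2+\sin^2\vth\,g_{\Ss^{n-1}}$, with indices $a,b$ tangent to $\Ss^{n-1}$.
Fix $\ell\ge2$ and a unit scalar harmonic $Y_\ell$ of degree $\ell$ on $\Ss^{n-1}$.
We identify a function $y(z)$ with the function $\varphi=\sin^\ell\vth\;y(z)Y_\ell$ on $\Ss^n$, so that $A$ acts on such profiles.
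The following is \cite[Propositions A.1 and A.2]{GKW}, rewritten in this notation.

\begin{lemma}\label{lem:GKW}
Choose a unit harmonic of degree $\ell$ on $\Ss^{n-1}$: a TT tensor $M$, a divergence-free one-form $v$, or a function $Y$.
In each case there is a linear map $\cR$ from polynomial profiles to TT tensors on $\Ss^n$, given by differential operators in $\vth$, and a constant $c>0$ such that
\[
\cA\cR=\cR A,\qquad \cR^*\cR=c\,w(A),\qquad \cR^*z\cR=c\,b(\cJ)(z).
\]
One component of $\cR\varphi$ and the polynomials $w$ and $b$ are as follows:
\[
\begin{array}{llll}
\text{tensor:}&(\cR\varphi)_{ab}=\sin^{\ell+2}\vth\;y\,M_{ab},&w=1,&b=1;\\[2pt]
\text{vector:}&(\cR\varphi)_{\vth a}=\sin^{\ell}\vth\;y\,v_a,&w=x,&b=\frac12(t+2n-2);\\[2pt]
\text{scalar:}&(\cR\varphi)_{\vth\vth}=\sin^{\ell-2}\vth\;y\,Y,&w=x(x+n-2),&b=\frac14(t+2n-2)(t+4n-8).
\end{array}
\]
In the tensor case, all other components vanish.
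\end{lemma}

As the angular harmonic runs through an orthonormal basis and $\varphi$ through the eigenfunctions of $A$, these tensors form a complete orthogonal system of TT eigentensors \cite{Higuchi}.

\begin{proposition}\label{prop:energy}
Let $h\in H^2$ be TT, with $\Dev'(h)=0$ on $\{z<0\}$.
Then $\cE(h)\ge0$.
\end{proposition}

\begin{proof}
Expand $h=\sum\cR\varphi$ over an orthonormal basis of angular harmonics.
The sum converges in $H^2$, and different summands are orthogonal for $\cE$.
By the formula for $\cR^*\cR$, the profile $\varphi$ belongs to $H^2$, $H^3$ or $H^4$ in the tensor, vector or scalar case, respectively.

Lemma \ref{lem:GKW} and \eqref{eq:energy} give $\cE(\cR\varphi)=\frac c2\langle\varphi,\cJ b(\cJ)(z)\,\varphi\rangle$.
By \eqref{eq:xy}, we have $\cJ(\cJ+2n-2)(z)=4AzA$.
Together with \eqref{eq:Jpower}, this yields
\begin{equation}\label{eq:sectors}
c^{-1}\cE(\cR\varphi)=
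\begin{cases}
\int z\,|\nabla\varphi|^2&\text{(tensor)},\\[2pt]
\int z\,(A\varphi)^2&\text{(vector)},\\[2pt]
\int z\,\bigl(|\nabla A\varphi|^2+(2n-4)(A\varphi)^2\bigr)&\text{(scalar)}.
\end{cases}
\end{equation}
These identities extend from polynomial profiles by continuity.

The hypothesis implies $\cA h=2B(h)=0$ on $\{z<0\}$.
The components listed in Lemma \ref{lem:GKW} then show that $A\varphi=0$ there for every summand.
Thus \eqref{eq:sectors} is nonnegative in the vector and scalar cases.

For the tensor case, project $h$ onto the $O(n)$-isotypic component of tensor type and degree $\ell$.
This projection commutes with $\Dev'$.
Its image has the form $\sin^2\vth\,M_\vth$, where each $M_\vth$ is a TT eigentensor on $\Ss^{n-1}$.
By the Codazzi equation for the level sets of $\vth$, the mixed component of $\Dev'$ is a nonzero multiple of $d^\nabla\partial_\vth M_\vth$, where
$(d^\nabla M)_{abc}=\nabla_aM_{bc}-\nabla_bM_{ac}$.
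For TT tensors on $\Ss^{n-1}$,
\[
\|d^\nabla M\|_{L^2}^2=2\|\nabla M\|_{L^2}^2+2(n-1)\|M\|_{L^2}^2 .
\]
Hence $\partial_\vth M_\vth=0$ on $\{z<0\}$, so each tensor profile $\varphi$ is independent of $\vth$ there.
The equation $A\varphi=0$ now gives $\ell(\ell+n-2)\varphi=0$ on $\{z<0\}$.
Thus the first line of \eqref{eq:sectors} is also nonnegative.
\end{proof}

\subsection{Even orders in large dimensions}

\begin{proposition}\label{prop:even}
Fix an even $N$ and $r<\pi$.
For all large $n$, there is $u\in C^\infty(\Ss^n)$ with $u>0$ and $\cP(A)u=0$ near $D_r$, such that $\cS_u(T)>0$ for every nonzero TT tensor $T\in H^m$ supported in $D_r$.
\end{proposition}

\begin{proof}
Fix $r'\in(r,\pi)$.
Constants in this proof depend only on $N$ and $r'$.

\emph{Step 1: the weight.}
The limit in \eqref{eq:Plimit} has a simple root at $\mu=-2$.
Thus, for large $n$, the polynomial $\cP$ has a real root $-\tau$ with $\tau=(\frac12+o(1))n^2$.
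In the variable $s=1-z$, the radial equation $AU=-\tau U$ reads
\[
s(2-s)U_{ss}+n(1-s)U_s=\tau U .
\]
Its regular solution with $U(0)=1$ is a power series with positive coefficients, convergent for $s<2$.
Let $u$ be a smooth function on $\Ss^n$ equal to $U$ on $D_{r'}$.

Put $\xi:=U_s/U$, so that $\xi(0)=\tau/n$.
Consider a maximum point of $\xi$ on $[0,1-\cos r']$ other than $0$.
There $\xi_s\ge0$, and hence $s(2-s)\xi^2+n(1-s)\xi\le\tau$.
Treating $s\le\frac12$ and $s\ge\frac12$ separately gives $\xi\le Cn$.
The derivative $U_s$ satisfies the same equation with $(n,\tau)$ replaced by $(n+2,\tau+n)$.
By iteration, $|\partial_s^iU|\le Cn^iU$ on $D_{r'}$ for $i\le m$.

A linear function $\langle x,e\rangle$ has gradient of length at most $|e|$, and $\sum_\mu|K_\mu e|^2=n|e|^2$.
Hence $\sum_{|I|=i}|K_Iz|^2\le n^{i-1}$ for $i\ge1$.
The chain rule now gives
\begin{equation}\label{eq:weightbound}
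\Bigl(\sum_{|I|=i}|K_Iu|^2\Bigr)^{1/2}\le Cn^iu\qquad\text{on }D_{r'},\quad i\le m .
\end{equation}

\emph{Step 2: integration by parts.}
For smooth $f$ supported in the interior of $D_{r'}$, put
\[
[f]_j^2:=n^{-3j}\sum_{|I|=j}\int u\,|K_If|^2,\qquad [f]^2:=\sum_{j=0}^m[f]_j^2 .
\]
We claim that, for $\alpha+\beta\le m$,
\begin{equation}\label{eq:ibp}
n^{-3(\alpha+\beta)}\int u\,A^\alpha f\,A^\beta f=[f]_{\alpha+\beta}^2+O(n^{-1/2})[f]^2 .
\end{equation}
Write $A^\alpha=\sum_{|I|=\alpha}K_I^*K_I$ and integrate $K_I^*$ by parts.
Then commute $A^\beta$ past the rotation fields and do the same with $A^\beta=\sum_{|J|=\beta}K_J^*K_J$.
The integral becomes
\[
\sum\int(K_{J''}K_If)\,(K_{J'}K_{I'}u)\,(K_JK_{I''}f),
\]
where $I',I''$ and $J',J''$ run over complementary subwords of $I$ and $J$.
The terms with $I'=J'=\emptyset$ give the main term of \eqref{eq:ibp}.

In the other terms, put $i:=|I'|+|J'|\ge1$.
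Each index occurs in two different factors, so the Cauchy--Schwarz inequality bounds the sum over indices by the product of the three $\ell^2$ norms.
By \eqref{eq:weightbound}, their contribution to \eqref{eq:ibp} is at most $Cn^in^{-3i/2}[f]^2$.
This proves the claim.

For odd $j<m$, apply \eqref{eq:ibp} with $\alpha=(j-1)/2$ and $\beta=(j+1)/2$, and also with the pairs $(\alpha,\alpha)$ and $(\beta,\beta)$.
This gives
$2[f]_j^2\le[f]_{j-1}^2+[f]_{j+1}^2+O(n^{-1/2})[f]^2$.
Since $m$ is even, it follows for large $n$ that
\begin{equation}\label{eq:interp}
[f]^2\le C\sum_{j\text{ even}}[f]_j^2 .
\end{equation}

\emph{Step 3: the limiting coefficients.}
The recurrence \eqref{eq:kappa} gives $n^{1-2j}\kappa_j(n^3x)\to x^j/j!$.
Therefore
\begin{equation}\label{eq:qlimit}
n^{2-2j}q_j(n^3x,n^3y)\longrightarrow\frac{(x+y)^j}{j!}
\end{equation}
coefficient by coefficient.
Let
\[
G(\rho):=\sum_{j=0}^{N-1}\frac{(N-1-j)!}{j!\,(N-1)!}\,\rho^j .
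\]
For $\lambda=n^2\mu/4$, the recurrence \eqref{eq:Frec} gives $n^{-2j}F_j\to[\rho^j]G\bigl((\mu+1)\rho/8\bigr)$.
The case $\lambda=0$ describes $\phi$.
At this scale, the terms $2\rho\chi=2\rho\phi'/\nu$ and $a^{n-2}-1$ in \eqref{eq:theta} are negligible.
Hence
\[
n^{-2j}\theta_j(-\tau)\longrightarrow d_j:=8^{-j}[\rho^j]\,G(\rho)G(-\rho).
\]
Clearly $d_j=0$ for odd $j$.
The polynomial $G$ is the truncation of ${}_0F_1(1-N;-\rho)$.
The product formula for ${}_0F_1(b;x)\,{}_0F_1(b;-x)$ in \cite[\S4.3]{Erdelyi} gives
\[
8^{2i}d_{2i}=\frac{(N-1-i)!\,(N-1-2i)!}{i!\,((N-1)!)^2}>0\qquad(2i\le m).
\]

Inserting these limits, \eqref{eq:qlimit} and \eqref{eq:ibp} into \eqref{eq:scalarform}, we obtain
\[
c_N^{-1}n^{2-2m}\,\mathsf S_u(f)=\sum_{j=0}^m\frac{2^jd_{m-j}}{(j+1)!}\,[f]_j^2+o(1)[f]^2,
\]
uniformly in $f$.
By \eqref{eq:interp}, the right side is at least $c[f]^2$ for some $c>0$ and all large $n$.
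By density, the inequality holds for all $f\in H^m$ supported in $D_r$.
Apply it to the Cartesian components of $T$.
\end{proof}

\section{From positivity to local rigidity}\label{sec:criterion}

Call $u\in C^\infty(\Ss^n)$ an \emph{admissible weight} for $D_r$ if $\cP(A)u=\Lambda(u)z$ near $D_r$ for some constant $\Lambda(u)$.
Let $\cT_r$ be the space of TT tensors $h\in H^N$ with $\Dev'(h)=0$ outside $D_r$.
For $h\in\cT_r$, put
\begin{equation}\label{eq:I}
\cI_u(h):=\frac{\Lambda(u)}{8(n-1)}\,\cE(h)+\cS_u\bigl(\tfrac12\cA h\bigr).
\end{equation}

\begin{proposition}\label{prop:criterion}
Suppose that $u_1$ and $u_2$ are admissible weights for $D_r$, with $u_1>0$ and $u_2\ge0$ on $D_r$.
Suppose also that $\cI_{u_2}(h)>0$ for every nonzero $h\in\cT_r$.
Then $D_{r+\delta}$ is locally $Q_{2N}$-rigid for some $\delta>0$.
\end{proposition}

\begin{proof}
Otherwise there are non-round metrics $g_i\to\bg$ in $C^{2N-1,1}$ with $Q_{g_i}\ge\bQ$ and $g_i=\bg$ outside $D_{r+1/i}$.
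Fix $p>n$.
By the slice theorem \cite{Ebin}, after pulling back by diffeomorphisms that tend to the identity, we may assume that $h_i:=g_i-\bg$ is $\bg$-divergence-free and tends to zero in $W^{2N,p}$.
(In this regularity, solve $\divg_{\Psi^*\bg}g_i=0$ for $\Psi\in W^{2N+1,p}$ by the implicit function theorem, modulo Killing fields, and pull back by $\Psi^{-1}$.)

The tensors $\Dev(g_i)$ and the functions $f_i:=Q_{g_i}-\bQ\ge0$ are now supported in balls whose radii tend to $r$.
We omit the index when convenient, and put
\[
\vep:=\|h\|_{C^{2N-1}}\to0,\qquad e:=\|E\|_{H^m}.
\]

\emph{Step 1: three estimates.}
We have
\begin{equation}\label{eq:devlin}
\|\Dev(g)-\Dev'(h)\|_{L^2}\le C\vep\|h\|_{H^2},\qquad
\|\sigma\|_{L^2}^2\le C\vep\|\sigma\|_{L^1}.
\end{equation}
Thus \eqref{eq:ellipticB} and \eqref{eq:bianchi} give
\begin{equation}\label{eq:hest}
\|h\|_{H^2}^2\le Ce^2+C\vep\|\sigma\|_{L^1}.
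\end{equation}

By Lemma \ref{lem:signs}, $\cP(A)$ is elliptic and invertible.
Hence $\cP(-\Delta_g):W^{2N-2,p}\to L^p$ has a uniformly bounded inverse.
Solve $\cP(-\Delta_g)v=\sgn\sigma$, so that $\|v\|_{C^{2m}}\le C$.
Testing \eqref{eq:expansion} with $v$, using Lemma \ref{lem:errors}, and absorbing the term $C\vep\|\sigma\|_{L^1}$, we obtain
\begin{equation}\label{eq:sigmaest}
\|\sigma\|_{L^1}\le C\|f\|_{L^1}+Ce^2 .
\end{equation}

Let $X$ be the $\bg$-gradient of $z$, and let $\bar\nabla$ be the connection of $\bg$.
The Lie derivative of $g$ along $X$ is $-2zg+\bar\nabla_Xh$, and $\divg_gX=-nz+O(\vep)$.
Pairing the second identity in \eqref{eq:bianchi} with $X$ gives
\begin{equation}\label{eq:KW}
\int z\sigma\,dv_g=-\frac{1}{2(n-1)(n-2)}\int\langle E,\bar\nabla_Xh\rangle\,dv_g+O\bigl(\vep\|\sigma\|_{L^1}\bigr).
\end{equation}

\emph{Step 2: all quantities are controlled by $e$.}
If $u$ is admissible, then $\cP(-\Delta_g)u=\Lambda(u)z+O(\vep)$ on the support of $\sigma$.
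Hence \eqref{eq:expansion} and \eqref{eq:Zest} yield
\begin{equation}\label{eq:main}
\int uf\,dv_g=\Lambda(u)\int z\sigma\,dv_g-\int u\,\cS_g(E)\,dv_g+O\bigl(\vep\|\sigma\|_{L^1}+\vep e^2\bigr).
\end{equation}
Take $u=u_1$, which is bounded below by a positive constant on the support of $f$.
Then \eqref{eq:hest}, \eqref{eq:KW} and \eqref{eq:garding} give
$\|f\|_{L^1}\le Ce^2+C\vep\|\sigma\|_{L^1}$.
Combining this with \eqref{eq:sigmaest} and \eqref{eq:hest}, we get
\begin{equation}\label{eq:apriori}
\|f\|_{L^1}+\|\sigma\|_{L^1}+\|h\|_{H^2}^2\le Ce^2 .
\end{equation}
In particular $e>0$, since $g$ is not round.

\emph{Step 3: the normalized limit.}
Pass to a subsequence along which $h_i/e_i\rightharpoonup h_\infty$ in $H^2$ and $E_i/e_i\rightharpoonup E_\infty$ in $H^m$.
By \eqref{eq:devlin} and \eqref{eq:apriori}, $\sigma_i/e_i\to0$ in $L^2$.
It follows that $B(h_\infty)=E_\infty$, and that $\Dev'(h_\infty)=0$ outside $D_r$.
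Since $E_\infty$ is trace-free, \eqref{eq:linricci} shows that $h_\infty$ is TT and $E_\infty=\frac12\cA h_\infty$.
Thus $h_\infty\in\cT_r$.

For a function $\varphi\in H^2(\Ss^n)$, integration by parts gives
$\int(A\varphi)(X\varphi)=\frac{n-2}{2}\int z|\nabla\varphi|^2$.
Apply this to the Cartesian components of $h_\infty$.
Since $h_i/e_i$ converges strongly in $H^1$, equations \eqref{eq:KW} and \eqref{eq:cartesian} give
\begin{equation}\label{eq:limitKW}
e_i^{-2}\int z\sigma_i\,dv_{g_i}\longrightarrow-\frac{\cE(h_\infty)}{8(n-1)} .
\end{equation}
By Rellich's theorem, we also have
\begin{equation}\label{eq:limitB}
e_i^{-2}\mathcal B_{u,g_i}(E_i)\longrightarrow\mathcal B_{u,\bg}(E_\infty).
\end{equation}

We claim that $h_\infty\ne0$.
Otherwise both limits above vanish, and $\|\nabla^mE_i\|_{L^2}/e_i\to1$.
Dividing \eqref{eq:main} for $u=u_1$ by $e_i^2$ then gives
\[
0\le-s_*e_i^{-2}\int u_1|\nabla^mE_i|^2\,dv_{g_i}+o(1).
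\]
This is impossible, because $u_1$ is uniformly positive on the support of $E_i$.

\emph{Step 4: the contradiction.}
On the supports of $f_i$ and $E_i$, we have $u_2\ge-o(1)$.
By \eqref{eq:apriori}, it follows that $\int u_2f_i\,dv_{g_i}\ge-o(e_i^2)$.
Weak lower semicontinuity, applied with the positive part of $u_2$, gives
\[
\liminf_{i\to\infty}e_i^{-2}\int u_2|\nabla^mE_i|^2\,dv_{g_i}\ge\int u_2|\nabla^mE_\infty|^2\,dv_{\bg}.
\]
Divide \eqref{eq:main} for $u=u_2$ by $e_i^2$, and use \eqref{eq:garding}, \eqref{eq:limitKW} and \eqref{eq:limitB}.
The result is $\cI_{u_2}(h_\infty)\le0$, contrary to the hypothesis.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The hemisphere}

\begin{proof}[Proof of Theorem \ref{thm:hemisphere}]
We apply Proposition \ref{prop:criterion} with $r=\pi/2$ and $u_2=z$.
Here $\Lambda(z)=\cP(n)>0$.
If $h\in\cT_{\pi/2}$ is nonzero, then $\cA h$ is a nonzero TT tensor supported in $\{z\ge0\}$.
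Propositions \ref{prop:local} and \ref{prop:energy} give $\cI_z(h)>0$.

It remains to construct $u_1$.
Since $N\ge2$, the polynomial $\cP$ has a complex root $\lambda_*$.
Let $U$ be the radial solution of $AU=\lambda_*U$ on the complement of the south pole, with value one at the north pole.
If $U$ vanished on the equator, then $\lambda_*$ would be a Dirichlet eigenvalue of the hemisphere, hence positive.
This is excluded by Lemma \ref{lem:signs}.

Let $u_0$ be the real part of $U/U|_{z=0}$, cut off near the south pole.
Then $\cP(A)u_0=0$ near the closed hemisphere, and $u_0=1$ on the equator.
For large $L$, the weight $u_1:=u_0+Lz$ is admissible and positive on the closed hemisphere.
\end{proof}

\subsection{The critical radius in large dimensions}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
Part (b) follows from Propositions \ref{prop:even} and \ref{prop:criterion}, with $u_1=u_2=u$ and $\Lambda(u)=0$.

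For (a), let $N$ be odd.
The linearization of $Q_g$ in conformal directions is $\mathsf L:=(A-n)\cP(A)$.
For every complex $\lambda$, the operator $A-\lambda$ maps the smooth radial functions on $D_r$ onto themselves, with one-dimensional kernel.
Thus $\mathsf L$ is surjective on real smooth radial functions, and its kernel $\mathcal K$ has dimension $N$.
Since $\cP(n)\ne0$, every element of $\mathcal K$ has the form $\alpha z+v$, with $\alpha\in\R$ and $\cP(A)v=0$.

\emph{Step 1: oscillation.}
Put $\vth=\pi/2+2s/n$.
On radial functions, $4n^{-2}A$ converges to $-\partial_s^2$, smoothly on bounded intervals of $s$.
By \eqref{eq:Plimit}, the equation $\cP(A)v=0$ converges to an equation with constant coefficients.
Its characteristic roots $\varkappa$ satisfy $\varkappa^2=1-\varpi$, where $\varpi^N=1$ and $\varpi\ne1$.
As $N$ is odd, these roots are simple and not real.

For each root $\varkappa$, take the function equal to $e^{-s\operatorname{Re}\varkappa}$ on $[0,2\pi/|\operatorname{Im}\varkappa|]$ and zero elsewhere.
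The convolution of these functions is nonnegative, is supported in an interval $[0,L_N]$, and is orthogonal to every $e^{\varkappa s}$.
Hence every nonzero real solution of the limiting equation takes a negative value on each interval of length $L_N$.

By compactness of normalized Cauchy data at $s=0$, the following holds for large $n$.
Every nonzero real radial solution of $\cP(A)v=0$ takes a negative value on both $[-L_N,0]$ and $[0,L_N]$.
On one of these intervals, $\alpha z\le0$.
Also, a nonzero multiple of $z$ changes sign.
Therefore, if $r=\pi/2+2L_N/n$, no nonzero element of $\mathcal K$ is nonnegative on $D_r$.

\emph{Step 2: the deformation.}
Smooth radial functions $f>0$ on $D_r$ define, by integration, an open convex cone in $\mathcal K^*$.
If the cone did not contain zero, separation would produce a nonzero nonnegative element of $\mathcal K$.
Thus some such $f$ is orthogonal to $\mathcal K$.
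Choose a smooth radial solution of $\mathsf L\varphi=f$.

Green's formula for $\mathsf L$ defines a symplectic form on the $2N$-dimensional space of radial Cauchy data at $\partial D_r$.
The data of $\mathcal K$ form an $N$-dimensional isotropic subspace, which is therefore Lagrangian.
The data of $\varphi$ are orthogonal to this subspace, because $f\perp\mathcal K$, and so belong to it.
After subtracting an element of $\mathcal K$, we may assume that $\varphi$ vanishes to order $2N-1$ on $\partial D_r$.

Extend $\varphi$ by zero, and put $g_t:=e^{2t\varphi}\bg$.
Then $g_t\to\bg$ in $C^{2N-1,1}$ as $t\to0$, and
\[
Q_{g_t}=\bQ+tf+O(t^2)>\bQ\qquad\text{on }D_r
\]
for small $t>0$.
Hence $D_r$ is not locally rigid, and (a) holds with $C_N=2L_N$.
\end{proof}

\subsection{Order four}

\begin{proof}[Proof of Proposition \ref{prop:four}]
With $J:=Q_{2,g}=\sigma+n/2$, we have
\begin{equation}\label{eq:Q4}
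Q_{4,g}=-\Delta_gJ+\frac{n^2-4}{2n}J^2-\frac{2}{(n-2)^2}|E|^2 .
\end{equation}
The hypotheses therefore give
\[
-\Delta_g\sigma+V\sigma\ge\frac{2}{(n-2)^2}|E|^2,\qquad
V:=\frac{n^2-4}{2n}\Bigl(J+\frac n2\Bigr)\ge0 .
\]
On the given open set, $V>0$ and $\sigma=0$.
Testing with the negative part of $\sigma$ shows that $\sigma\ge0$.
The strong maximum principle gives $\sigma\equiv0$, and then $E\equiv0$.
Einstein metrics are analytic in harmonic coordinates \cite{DK}.
Since $\Dev(g)$ vanishes on an open set, it vanishes everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} E. Barbosa, M. P. Cavalcante and J. M. Espinar, \emph{Min-Oo conjecture for fully nonlinear conformally invariant equations}, Comm. Pure Appl. Math. \textbf{72} (2019).

\bibitem{Branson} T. P. Branson, \emph{Sharp inequalities, the functional determinant, and the complementary series}, Trans. Amer. Math. Soc. \textbf{347} (1995).

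\bibitem{BM} S. Brendle and F. C. Marques, \emph{Scalar curvature rigidity of geodesic balls in $S^n$}, J. Differential Geom. \textbf{88} (2011).

\bibitem{BMN} S. Brendle, F. C. Marques and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011).

\bibitem{CLY} J. S. Case, Y.-J. Lin and W. Yuan, \emph{Conformally variational Riemannian invariants}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{CMT} G. Cox, P. Miao and L.-F. Tam, \emph{Remarks on a scalar curvature rigidity theorem of Brendle and Marques}, Asian J. Math. \textbf{17} (2013).

\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981).

\bibitem{Ebin} D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970.

\bibitem{Erdelyi} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, \emph{Higher Transcendental Functions}, Vol. I, McGraw--Hill, 1953.

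\bibitem{FG} C. Fefferman and C. R. Graham, \emph{The Ambient Metric}, Ann. of Math. Stud. \textbf{178}, Princeton Univ. Press, 2012.

\bibitem{FH} C. Fefferman and K. Hirachi, \emph{Ambient metric construction of $Q$-curvature in conformal and CR geometries}, Math. Res. Lett. \textbf{10} (2003).

\bibitem{FM} A. E. Fischer and J. E. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. \textbf{42} (1975).

\bibitem{GKW} L. Gong, S. Kim and J. Wei, \emph{An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem}, arXiv:2611.06551.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. \textbf{46} (1992).

\bibitem{GM} M. J. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. \textbf{17} (2015).

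\bibitem{HW} F. Hang and X. Wang, \emph{Rigidity and non-rigidity results on the sphere}, Comm. Anal. Geom. \textbf{14} (2006).

\bibitem{Higuchi} A. Higuchi, \emph{Symmetric tensor spherical harmonics on the $N$-sphere and their application to the de Sitter group $SO(N,1)$}, J. Math. Phys. \textbf{28} (1987).

\bibitem{IK} A. Ishibashi and H. Kodama, \emph{Stability of higher-dimensional Schwarzschild black holes}, Progr. Theoret. Phys. \textbf{110} (2003).

\bibitem{LW} M. Lai and W. Wei, \emph{Gelfand problem and hemisphere rigidity}, arXiv:2102.10360.

\bibitem{LY1} Y.-J. Lin and W. Yuan, \emph{Deformations of $Q$-curvature I}, Calc. Var. Partial Differential Equations \textbf{55} (2016).

\bibitem{LY2} Y.-J. Lin and W. Yuan, \emph{Deformations of $Q$-curvature II}, arXiv:2102.05871.

\bibitem{Matsumoto} Y. Matsumoto, \emph{A GJMS construction for $2$-tensors and the second variation of the total $Q$-curvature}, Pacific J. Math. \textbf{262} (2013).

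\bibitem{MinOo} M. Min-Oo, \emph{Scalar curvature rigidity of certain symmetric spaces}, CRM Proc. Lecture Notes \textbf{15}, Amer. Math. Soc., 1998.

\end{thebibliography}
\end{document}
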